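\documentclass[11pt,fleqn]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage[round]{natbib}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\1{\mathbf{1}}
\def\hP{\widehat{\Pi}^N}
\def\M{\mathcal{M}}
\def\rb{\overline{\rho}}
\def\gb{\overline{g}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Coupling and perturbation of nonlinear filters,\\ with time-uniform bounds for particle filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the long-time behavior of the bootstrap particle filter when the transition kernel of the signal is not bounded from below. For a geometrically ergodic signal and a positive observation density, and under two mild upper bounds, we show that the algorithm converges uniformly in time if and only if its particle cloud is tight. When a Lyapunov moment of the cloud is tight, the error with $N$ particles is of order $N^{-1/2}$ in probability, uniformly in time. This covers the stochastic volatility model and logistic models with a latent autoregression. We also show that tightness can fail for a uniformly ergodic signal. The proof rests on a quantitative version of van Handel's stability theorem: as soon as the observation density is positive, the exact filter inherits the geometric or polynomial mixing of the signal.
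\end{abstract}

\section{Introduction}
Hidden Markov models are a standard way of describing a system seen through noisy measurements. They are used for tracking targets, for modeling the volatility of asset returns, and for categorical data driven by a latent factor. The signal $(X_n)_{n\geq 0}$ is a Markov chain with kernel $P$ on a space $E$. Given the signal, the observations $(Y_n)_{n\geq 0}$ are independent, take values in a space $F$ and satisfy
\begin{equation}\label{model}
\P\left(Y_n\in dy\vert X\right)=g(X_n,y)\varphi(dy),
\end{equation}
where $\varphi$ is a probability measure. The filter $\Pi_n$ is the law of $X_n$ given $Y_0,\ldots,Y_n$. It is rarely explicit, and the basic method for computing it is the bootstrap particle filter of \citet{GSS}. Starting from $\mu_0^N$, the law of $X_0$, one draws $N$ independent particles from $\mu_n^N$, forms their empirical measure $\eta_n^N$ and sets
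\begin{equation}\label{algo}
\hP_n(f)=\frac{\eta_n^N\left(g(\cdot,Y_n)f\right)}{\eta_n^N\left(g(\cdot,Y_n)\right)},\qquad \mu_{n+1}^N=\hP_nP.
\end{equation}
In practice, $N$ is fixed and data keep arriving. The main theoretical question is therefore whether the error stays of order $N^{-1/2}$, however large $n$ is.

The answer is positive under the two-sided condition
\begin{equation}\label{strong}
c\lambda\leq P(x,\cdot)\leq c^{-1}\lambda,\quad x\in E,
\end{equation}
for some measure $\lambda$ and some $c>0$, and under its multi-step variants. See \citet{DG} and \citet{DM}. But (\ref{strong}) already fails for a Gaussian autoregression, and going beyond it is a long-standing problem. \citet{LO}, \citet{OR} and \citet{HC} obtained uniform approximations through truncation, for sufficiently informative observations. For the algorithm (\ref{algo}) itself, \citet{vHb} proved under a tightness assumption that the error vanishes on average over time, without a rate. \citet{Wh} and \citet{DMO} controlled the asymptotic variance uniformly in time, which amounts to letting $N\rightarrow\infty$ first. \citet{CDM} obtained uniform bounds for some time-homogeneous Gaussian models from quantum physics. As far as we know, no bound of order $N^{-1/2}$ valid for all $n$ and $N$ is available for a model as common as stochastic volatility.

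Behind this lies a second problem, the speed at which the exact filter forgets its initial condition. Following \citet{Bl} and \citet{Ku}, \citet{vHa} proved that forgetting takes place when the signal is ergodic in total variation and $g$ is positive. See also \citet{TvH}. These results give no rate. The rates we are aware of require more structure: a relaxed form of (\ref{strong}) in \citet{CL}, local versions of it in \citet{KV} and \citet{DFMP}, or a relation between two Dobrushin coefficients in \citet{MY}.

We solve both problems for correctly specified models. Theorem \ref{forget} shows that positivity of $g$ is enough for the filter to inherit geometric ergodicity, or a polynomial mixing rate with the same exponent. Theorem \ref{particle} characterizes uniform convergence of (\ref{algo}) by tightness of the particle cloud, and gives the rate $N^{-1/2}$ in probability when a moment of the cloud is tight. We check this condition for standard models. We also show that it cannot be dropped.

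Our approach is modeled on that of \citet{Tr} for categorical time series with covariates, which builds on \citet{BFG}. There, one freezes the covariate path, iterates the maximal coupling along the resulting non-homogeneous chain, and compares two dynamics by switching one transition at a time. Here the observations play the role of the covariates. The bounds of \citet{Tr} need a contraction that is uniform in the covariate path, and nothing of the sort holds for a filter. We get around this by coupling a \emph{pair} of independent chains with its mirror image. The success of this coupling can be certified from one block of observations, although the conditional transitions depend on all the future ones. Doubling the signal and then averaging over the observations is an idea of \citet{KV}, and antisymmetric functions of two copies already appear in \citet{AZ}.

Section \ref{2} contains a coupling lemma and a perturbation lemma, both for a frozen observation path. Section \ref{3} deals with the exact filter and Section \ref{4} with the particle filter. Examples and a counterexample are given in Section \ref{5}, and some statistical questions are discussed in Section \ref{6}. Four auxiliary lemmas are proved in the Appendix.

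\section{Coupling and perturbation of non-homogeneous chains}\label{2}
The spaces $E$ and $F$ are standard Borel. We set $d_{TV}(\mu,\nu)=\sup_{\Gamma}\vert\mu(\Gamma)-\nu(\Gamma)\vert$ and $y_{s:t}=(y_s,\ldots,y_t)$. The largest measure dominated by $\mu$ and $\nu$ is denoted by $\mu\wedge\nu$. It is the part on which a maximal coupling succeeds.

\subsection{A general result}
Let $q_1,\ldots,q_m$ be Markov kernels on $E$ and let $I\subset\{1,\ldots,m\}$ have $k$ elements. We use the following assumption.
\begin{description}
\item[A1] There exist $\delta\in(0,1)$ and measurable sets $G_i\subset E^2$, $i\in I$, such that for all $x,x'\in E$, as measures in $(z,z')$,
\begin{equation}\label{swap}
\delta\,\1_{G_i}(x,z)\1_{G_i}(x',z')\,q_i(x,dz)q_i(x',dz')\leq q_i(x',dz)q_i(x,dz').
\end{equation}
\end{description}
Let $(Z_i)$ be the chain with these kernels and $Z_0=x$. We denote by $b(x)$ the probability that $(Z_{i-1},Z_i)\notin G_i$ for more than $k/3$ indices $i\in I$.

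\begin{lem}\label{central}
Under {\bf A1}, for all probability measures $\nu,\nu'$ on $E$,
$$d_{TV}\left(\nu q_1\cdots q_m,\nu'q_1\cdots q_m\right)\leq \nu(b)+\nu'(b)+(1-\delta)^{k/3}.$$
\end{lem}

\paragraph{Notes}
\begin{enumerate}
\item Inequality (\ref{swap}) makes sense for kernels that are not normalized. It is preserved when $q_i(x,dz)$ is multiplied by a function of $x$ and by a function of $z$. This is why future observations will not matter.
\item The function $b$ involves a single chain. We will never need the joint behavior of two copies.
\end{enumerate}

\paragraph{Proof of Lemma \ref{central}}
Fix a measurable set $\Gamma$. Put $v_i=q_{i+1}\cdots q_m\1_{\Gamma}$ and $\Delta_i(x,x')=v_i(x)-v_i(x')$. For given $i,x,x'$, let
$$M=q_i(x,\cdot)\otimes q_i(x',\cdot),\qquad M'=q_i(x',\cdot)\otimes q_i(x,\cdot).$$
The exchange of the two coordinates maps $M$ to $M'$, so it preserves $M\wedge M'$. It also changes the sign of $\Delta_i$. Hence
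$$\Delta_{i-1}(x,x')=\int\Delta_i\,dM=\int \Delta_i\,d\left(M-M\wedge M'\right).$$
If $i\in I$, the left-hand side of (\ref{swap}) is dominated by $M$ and by $M'$, hence by $M\wedge M'$. Therefore
$$\vert\Delta_{i-1}(x,x')\vert\leq\int\vert\Delta_i(z,z')\vert\left(1-\delta\1_{G_i}(x,z)\1_{G_i}(x',z')\right)M(dz,dz').$$
For $i\notin I$, the same bound holds with $G_i=\emptyset$. We iterate and use $\vert\Delta_m\vert\leq 1$. If $Z,Z'$ are independent chains started from $\nu,\nu'$, we get $\vert\nu(v_0)-\nu'(v_0)\vert\leq\E(1-\delta)^J$, where $J$ counts the $i\in I$ at which both transitions belong to $G_i$. When each chain has at most $k/3$ failures, $J\geq k/3$. $\square$

\subsection{Perturbation by sampling}\label{2b}
We fix an initial law $\mu$, a horizon $n$ and a path $y_{0:n}$, and we write $g_k=g(\cdot,y_k)$. For $s\leq t\leq n$, set
\begin{equation}\label{kernels}
K_{s,t}f(x)=\E\Big[f(X_t)\prod_{s<j\leq t}g_j(X_j)\Big\vert X_s=x\Big],\quad h_s=K_{s,n}1,\quad q_{s,t}(x,dz)=\frac{K_{s,t}(x,dz)h_t(z)}{h_s(x)}.
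\end{equation}
The likelihood and the filter are
$$L_k^{\mu}=\mu\left(g_0K_{0,k}1\right),\qquad \Pi_k^{\mu}(f)=\mu\left(g_0K_{0,k}f\right)/L_k^{\mu},$$
with $L_{-1}^{\mu}=1$. The predictors are $\eta_0=\mu$ and $\eta_k=\Pi^{\mu}_{k-1}P$. By Bayes' formula, given $Y_{0:n}=y_{0:n}$, the signal is a Markov chain with transitions $q_{s,t}$, which do not depend on $\mu$. We define
$$H_k=g_kh_kL^{\mu}_{k-1}/L^{\mu}_n,\qquad d_k(x)=d_{TV}\left(q_{k,n}(x,\cdot),\Pi_n^{\mu}\right).$$
Thus $H_k$ is the density, with respect to $\eta_k$, of the law of $X_k$ given $Y_{0:n}=y_{0:n}$. Finally, let
$$A_n^{\mu}=\sum_{k=0}^n\eta_k\left(H_k^2\right)^{1/2},\qquad B_n^{\mu}=\sum_{k=0}^n\eta_k\left(H_k^2d_k^2\right)^{1/2}.$$

\begin{lem}\label{perturb}
Assume that $g_0,\ldots,g_n$ are positive and bounded, and run (\ref{algo}) from $\mu$ with the observations $y_{0:n}$. If $\vert f\vert\leq 1$ and $t>0$, then
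$$\P\left(\left\vert\hP_n(f)-\Pi^{\mu}_n(f)\right\vert>t\right)\leq\frac{2}{\sqrt N}\left(A_n^{\mu}+\frac{2B_n^{\mu}}{t}\right).$$
\end{lem}

\paragraph{Note.} The variable $M_k$ below uses the particles up to time $k$ and the exact dynamics afterwards. This martingale is classical, see \citet{DM}. By estimating its increments in $\mathbb{L}^1$, we obtain a bound for every $N$ that involves the exact filter only.

\paragraph{Proof of Lemma \ref{perturb}}
Let $f$ be any bounded function and $f_k=H_k\cdot q_{k,n}f$. Set
$$W_k=\frac{\prod_{j=0}^k\eta_j^N(g_j)}{L_k^{\mu}},\qquad M_k=W_{k-1}\eta_k^N(f_k),$$
with $W_{-1}=1$ and $M_{-1}=\mu(f_0)=\Pi_n^{\mu}(f)$. Then $M_n=W_n\hP_n(f)$. For $k\geq1$, we have $g_{k-1}Pf_k=f_{k-1}L^{\mu}_{k-1}/L^{\mu}_{k-2}$. It follows that $M_{k-1}=W_{k-1}\mu_k^N(f_k)$ for $k\geq 0$, and
$$M_k-M_{k-1}=W_{k-1}\left(\eta_k^N-\mu_k^N\right)(f_k).$$
So $(M_k)$ is a martingale and $\E[W_n\hP_n(f)]=\Pi_n^{\mu}(f)$. Since the horizon is arbitrary, $\E[W_{k-1}\mu_k^N(\psi)]=\eta_k(\psi)$ for every bounded $\psi$, and $\E W_{k-1}=1$. Conditional independence of the particles and the Cauchy--Schwarz inequality give
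$$\sqrt N\,\E\vert M_k-M_{k-1}\vert\leq\E\left[W_{k-1}\mu_k^N(f_k^2)^{1/2}\right]\leq\eta_k(f_k^2)^{1/2}.$$
We apply this to the constant $1$ and to $f-\Pi_n^{\mu}(f)$ with $\vert f\vert\leq1$. Summing over $k$,
$$\E\vert W_n-1\vert\leq A_n^{\mu}/\sqrt N,\qquad\E\left[W_n\left\vert\hP_n(f)-\Pi_n^{\mu}(f)\right\vert\right]\leq 2B_n^{\mu}/\sqrt N.$$
It remains to separate the cases $W_n<1/2$ and $W_n\geq1/2$ and to use Markov's inequality. $\square$

\section{Loss of memory of the filter}\label{3}
Let $\P^{\mu}$ be the law of the model when $X_0\sim\mu$, and $\P^x=\P^{\delta_x}$. Under $\P^{\mu}$, the vector $Y_{0:n}$ has density $L_n^{\mu}$ with respect to $\varphi^{\otimes(n+1)}$. We assume that $P$ has an invariant probability $\pi$ and we consider the following conditions.
\begin{description}
\item[S1] We have $0<g(x,y)<\infty$ for all $(x,y)\in E\times F$.
\item[S2] The coefficients $\beta(n)=\int d_{TV}\left(P^n(x,\cdot),\pi\right)\pi(dx)$ tend to $0$.
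\item[S3] There exist $V:E\rightarrow[1,\infty)$ with $\pi(V)<\infty$, $C>0$ and $\rho\in(0,1)$ such that
$$\vert P^nf(x)-\pi(f)\vert\leq C\rho^nV(x),\qquad x\in E,\ n\geq 0,\ \vert f\vert\leq V.$$
\end{description}
Assumption {\bf S3} is the usual form of geometric ergodicity, and it implies {\bf S2}. It holds if $P$ is irreducible and aperiodic, the sets $\{V\leq R\}$ are small, and $PV\leq aV+b$ for some $a<1$ and $b<\infty$. See \citet{MT}, Lemma 15.2.8 and Theorem 16.0.1. We set
$$e_n(\mu)=d_{TV}\left(\mu P^{\lfloor n/2\rfloor},\pi\right),\qquad D_n^{\mu,\nu}=d_{TV}\left(\Pi_n^{\mu},\Pi_n^{\nu}\right).$$

\begin{theo}\label{forget}
Under {\bf S1-S2}, there is a sequence $r_n\rightarrow0$ with the following properties.
\begin{enumerate}
\item For all $\mu,\nu$ and $n$,
\begin{equation}\label{f1}
\int D_n^{\mu,\nu}\min\left(L_n^{\mu},L_n^{\nu}\right)d\varphi^{\otimes(n+1)}\leq e_n(\mu)+e_n(\nu)+r_n.
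\end{equation}
\item For all $\mu$ and $0\leq m\leq n$,
\begin{equation}\label{f2}
\E^{\mu}d_{TV}\left(\P^{\mu}\left(X_n\in\cdot\,\vert X_m,Y_{0:n}\right),\Pi_n^{\mu}\right)\leq 2e_{n-m}(\mu)+r_{n-m}.
\end{equation}
\item If $\beta(n)=O(n^{-a})$ for some $a>0$, one can take $r_n=O(n^{-a})$. Under {\bf S3}, one can take $r_n=O(\rb^n)$ for some $\rb\in(\sqrt{\rho},1)$.
\end{enumerate}
\end{theo}

\paragraph{Notes}
\begin{enumerate}
\item No transition density, no topology and no moment of $g$ are needed.
\item For $g\equiv1$, $\mu=\pi$ and $m=0$, the left-hand side of (\ref{f2}) is $\beta(n)$. So the exponent $a$ cannot be improved. Without {\bf S1}, even a finite ergodic signal can have a filter that never forgets. See \citet{BCL}.
\end{enumerate}

\paragraph{Proof of Theorem \ref{forget}}
Let $\ell$, $\delta$, $G$, $\tau$ and $(u_k)$ be given by Lemmas \ref{blocks} and \ref{deviation}. Set $s=\lfloor n/2\rfloor$, $k=\lfloor(n-s)/\tau\rfloor$, $t_i=s+i\tau$ and
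$$r_n=2u_k+(1-\delta)^{k/3}.$$
The convergence of $r_n$ and the third point follow from Lemma \ref{deviation}.

Let $\mathcal{B}$ be the event that $\left(X_{t_i-\ell},X_{t_i},Y_{t_i-\ell+1:t_i}\right)\notin G$ for more than $k/3$ indices $i\in\{1,\ldots,k\}$. By the Markov property at time $s$,
\begin{equation}\label{bad}
\P^{\mu}(\mathcal{B})\leq d_{TV}(\mu P^s,\pi)+u_k.
\end{equation}

Fix $y_{0:n}$ such that $L_n^{\mu}$ and $L_n^{\nu}$ are finite, which holds almost everywhere. We look at the conditional chain (\ref{kernels}) at the times $s,t_1-\ell,t_1,\ldots,t_k-\ell,t_k,n$. The states $x$ with $h_t(x)=\infty$ have conditional probability zero at time $t$, and we define the transitions from them arbitrarily. For the step from $t_i-\ell$ to $t_i$, we take
$$G_i=\left\{(x,z):\left(x,z,y_{t_i-\ell+1:t_i}\right)\in G,\ h_{t_i-\ell}(x)<\infty\right\}.$$
By Lemma \ref{blocks}, $K_{t_i-\ell,t_i}$ satisfies (\ref{swap}). Passing to $q_{t_i-\ell,t_i}$ multiplies both sides by the same factor, so {\bf A1} holds for these $k$ steps. We apply Lemma \ref{central} to the two conditional laws of $X_s$ and get
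$$D_n^{\mu,\nu}\leq\P^{\mu}\left(\mathcal{B}\vert Y_{0:n}=y_{0:n}\right)+\P^{\nu}\left(\mathcal{B}\vert Y_{0:n}=y_{0:n}\right)+(1-\delta)^{k/3}.$$
We multiply by $\min(L_n^{\mu},L_n^{\nu})$ and integrate. In the first term we bound the minimum by $L_n^{\mu}$, and in the second by $L_n^{\nu}$. With (\ref{bad}), this gives (\ref{f1}).

For (\ref{f2}), we start the blocks at $s=m+\lfloor(n-m)/2\rfloor$ instead. We apply Lemma \ref{central} to the laws of $X_s$ given $(X_m,Y_{0:n})$ and given $Y_{0:n}$. The distance in (\ref{f2}) is then at most
$$\P^{\mu}\left(\mathcal{B}\vert X_m,Y_{0:n}\right)+\P^{\mu}\left(\mathcal{B}\vert Y_{0:n}\right)+(1-\delta)^{k/3}.$$
We conclude with (\ref{bad}), since $d_{TV}(\mu P^s,\pi)\leq e_{n-m}(\mu)$. $\square$

\begin{cor}\label{as}
Assume {\bf S1} and {\bf S3}. If $\mu(V)+\nu(V)<\infty$, then for every initial law $\gamma$,
$$\limsup_{n\rightarrow\infty}\frac1n\log D_n^{\mu,\nu}\leq\log\rb<0,\qquad\P^{\gamma}\mbox{-a.s.}$$
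\end{cor}

\paragraph{Proof of Corollary \ref{as}}
Let $Q$ be the minimum of the laws of $(Y_n)_{n\geq0}$ under $\P^{\mu}$ and $\P^{\nu}$. Its marginal on $F^{n+1}$ has a density bounded by $\min(L_n^{\mu},L_n^{\nu})$. By (\ref{f1}), $\sum_n\rho_1^{-n}D_n^{\mu,\nu}$ is $Q$-integrable for each $\rho_1>\rb$. By Lemma \ref{equiv}, $Q$ is equivalent to the law of the observations under $\P^{\gamma}$. $\square$

\section{Time-uniform convergence of the particle filter}\label{4}
We add two upper bounds.
\begin{description}
\item[S4] There is a probability measure $\lambda$ such that $P(x,\cdot)\leq C\sqrt{V(x)}\,\lambda$ for all $x$. Moreover, $g(x,y)\leq\gb(y)$ for a measurable $\gb:F\rightarrow[1,\infty)$ with $\E^{\pi}\log\gb(Y_0)<\infty$.
\end{description}
Let $\M_K=\{\nu P:\nu(V)\leq K\}$, where $\nu$ ranges over probability measures. Note that $\pi\in\M_K$ when $K\geq\pi(V)$. In this section, the signal and the algorithm start from a law $\mu_0\in\cup_K\M_K$. We write $\Pi_n=\Pi_n^{\mu_0}$, and $\P$ is the joint law of the model and the particles.

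\begin{theo}\label{particle}
Assume {\bf S1}, {\bf S3} and {\bf S4}.
\begin{enumerate}
\item We have $\displaystyle\lim_{N\rightarrow\infty}\sup_{n\geq0}\sup_{\vert f\vert\leq1}\E\left\vert\hP_n(f)-\Pi_n(f)\right\vert=0$ if and only if
\begin{equation}\label{T0}
\lim_{R\rightarrow\infty}\limsup_{N\rightarrow\infty}\sup_{n\geq0}\E\,\hP_n(V>R)=0.
\end{equation}
\item Suppose that
\begin{equation}\label{T1}
\lim_{R\rightarrow\infty}\sup_{N\geq1}\sup_{n\geq0}\P\left(\hP_n(V)>R\right)=0.
\end{equation}
Then
\begin{equation}\label{rate}
\lim_{t\rightarrow\infty}\sup_{N\geq1}\sup_{n\geq0}\sup_{\vert f\vert\leq1}\P\left(\sqrt N\left\vert\hP_n(f)-\Pi_n(f)\right\vert>t\right)=0.
\end{equation}
\end{enumerate}
\end{theo}

\paragraph{Notes}
\begin{enumerate}
\item The order $N^{-1/2}$ is optimal, as the central limit theorem at time $0$ shows. The bound (\ref{rate}) holds in probability. We claim no rate for the mean error, since $\gb$ only has a logarithmic moment.
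\item The term $A_n^{\mu}$ is at least $n+1$, so Lemma \ref{perturb} is useless on long horizons. We apply it to the last $O(\log N)$ steps only, and Theorem \ref{forget} takes care of what happened before. Tightness is used at a single date.
\end{enumerate}

\paragraph{Proof of Theorem \ref{particle}}
\begin{enumerate}
\item We start with a decomposition. Given $n$ and a lag $T_0$, let $s=\max(n-T_0,0)$ and $T=n-s$. Put $\mu=\hP_{s-1}P$ and $\eta=\Pi_{s-1}P$ if $s\geq1$, and $\mu=\eta=\mu_0$ if $s=0$. Let $\mathcal{H}$ be generated by the observations and the particles of the dates before $s$. The measures $\mu$ and $\eta$ are $\mathcal{H}$-measurable.

Given $\mathcal{H}$, the vector $Y_{s:n}$ is distributed as $Y_{0:T}$ under $\P^{\eta}$. Given $\mathcal{H}$ and all the observations, the particles of the dates $s,\ldots,n$ follow (\ref{algo}) started from $\mu$. Below, $\Pi_T^{\mu}$, $A_T^{\mu}$, $B_T^{\mu}$ and $D_T^{\mu,\eta}$ are evaluated at $Y_{s:n}$. Since $\Pi_n=\Pi_T^{\eta}$,
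\begin{equation}\label{split}
\left\vert\hP_n(f)-\Pi_n(f)\right\vert\leq\left\vert\hP_n(f)-\Pi_T^{\mu}(f)\right\vert+2D_T^{\mu,\eta}.
\end{equation}
The last term vanishes unless $s\geq1$, and then $T=T_0$. Note also that $\E\,\Pi_{s-1}(V)=\E V(X_{s-1})$ is bounded in $s$, by {\bf S3}.

\item We prove (\ref{rate}). Take $\kappa=\frac12\log(1/\rb)$ and $T_0=\lceil(4\kappa)^{-1}\log N\rceil$, so that
$$\rb^{T_0}\leq N^{-1/2},\qquad e^{\kappa T_0}\leq e^{\kappa}N^{1/4}.$$
Let $\epsilon>0$. By (\ref{T1}), there is a $K$ such that $\P(\mu,\eta\in\M_K)\geq1-\epsilon$ for all $n,N$. We apply Lemma \ref{sums} conditionally on $\mathcal{H}$. It gives a constant $M$, independent of $n$ and $N$, such that with probability at least $1-2\epsilon$,
$$A_T^{\mu}\leq Me^{\kappa}N^{1/4},\qquad B_T^{\mu}\leq M,\qquad D_T^{\mu,\eta}\leq MN^{-1/2}.$$
From (\ref{split}) and Lemma \ref{perturb},
$$\P\left(\sqrt N\left\vert\hP_n(f)-\Pi_n(f)\right\vert>t+2M\right)\leq2\epsilon+2Me^{\kappa}N^{-1/4}+4M/t.$$
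This is at most $4\epsilon$ when $t$ is large and $N$ exceeds some $N_0$. For $N\leq N_0$, the normalized error is bounded by $2\sqrt{N_0}$. Hence (\ref{rate}) holds.

\item Uniform convergence implies (\ref{T0}): take $f=\1_{V>R}$ and use $\E\,\Pi_n(V>R)\leq\E V(X_n)/R$.

\item Conversely, assume (\ref{T0}) and let $\epsilon>0$. Choose $K$ such that $\mu_0,\pi\in\M_K$ and, for $N$ large and all $s\geq1$, the event
$$\left\{\hP_{s-1}(V\leq K)\geq1/2,\ \Pi_{s-1}(V)\leq K\right\}$$
has probability at least $1-\epsilon$. On this event, and also when $s=0$, we have $\eta\in\M_K$ and $2\mu$ dominates an element of $\M_K$. By Lemma \ref{equiv}, there is a $\delta\in(0,\epsilon)$, depending on $K$ and $\epsilon$ only, such that for every event $\Gamma$ determined by the observations,
\begin{equation}\label{transfer}
\P^{\mu}(\Gamma)\leq\delta\ \Rightarrow\ \P^{\eta}(\Gamma)\leq\epsilon.
\end{equation}
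For $s\geq1$, we have $e_{T_0}(\mu)\leq\hP_{s-1}(V>R)+CR\rho^{\lfloor T_0/2\rfloor}$. Choosing $R$ and then $T_0$, both independent of $n$ and $N$, we can ensure that
$$e_{T_0}(\mu)+e_{T_0}(\eta)+r_{T_0}\leq\epsilon\delta$$
outside a further event of probability $\epsilon$, for $N$ large. We split $\{D_T^{\mu,\eta}>\epsilon\}$ according to which of $L_T^{\mu}$ and $L_T^{\eta}$ is smaller. By (\ref{f1}), one part has $\P^{\eta}$-probability at most $\delta$ and the other has $\P^{\mu}$-probability at most $\delta$. So $\P^{\eta}(D_T^{\mu,\eta}>\epsilon)\leq2\epsilon$.

Next, $H_k\leq(L^{\mu}_{k-1}/L^{\mu}_T)\prod_{j=0}^T\gb(Y_j)$, and $\E^{\mu}[L^{\mu}_{k-1}/L^{\mu}_T]\leq1$ because $\varphi$ is a probability measure. We control the first factor with (\ref{transfer}), and the second with Lemma \ref{equiv} applied to $\pi$ and $\eta$. As $T\leq T_0$, there is a constant $M$, independent of $n$ and $N$, such that $\P^{\eta}(A_T^{\mu}>M)\leq2\epsilon$. Finally $B_T^{\mu}\leq A_T^{\mu}$. From (\ref{split}) and Lemma \ref{perturb}, for $N$ large and all $n$,
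$$\P\left(\left\vert\hP_n(f)-\Pi_n(f)\right\vert>3\epsilon\right)\leq6\epsilon+2N^{-1/2}M(1+2/\epsilon).$$
The error is bounded by $2$, so uniform convergence in mean follows. $\square$
\end{enumerate}

\section{Examples}\label{5}
When {\bf S3} and {\bf S4} hold with $V\equiv1$, condition (\ref{T1}) is automatic. Thus, for a uniformly ergodic signal, the lower bound in (\ref{strong}) can simply be deleted. We now turn to unbounded $V$.

\subsection{Autoregressive signals}
Let $E=\R^d$ and
\begin{equation}\label{AR}
X_{n+1}=\Psi(X_n)+\sigma\xi_{n+1},\qquad\vert\Psi(x)\vert\leq a\vert x\vert+b,
\end{equation}
with $\Psi$ measurable, $0\leq a<1$ and $\sigma>0$. Here and below, the $\xi_n$ and the $\zeta_n$ are independent standard Gaussian vectors. We take $\mu_0=\pi$ or $\mu_0=P(x_0,\cdot)$.

\begin{prop}\label{examples}
For the signal (\ref{AR}), the bound (\ref{rate}) holds in each of the following cases.
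\begin{enumerate}
\item The density $g$ satisfies {\bf S1} and the second part of {\bf S4}. Moreover, for every $\kappa>0$, we have $\vert\log g(x,y)\vert\leq\kappa\vert x\vert^2+c_{\kappa}(y)$ with $\E^{\pi}c_{\kappa}(Y_0)<\infty$.
\item $Y_n=X_n+\sigma'\zeta_n$ with $\sigma'>0$.
\item (Stochastic volatility.) $d=1$, $\Psi(x)=ax$ and $Y_n=e^{X_n/2}\zeta_n$.
\end{enumerate}
\end{prop}

\paragraph{Note.} The first case contains categorical observations with multinomial logistic probabilities and a predictor linear in $X_n$. It also contains $Y_n=h(X_n)+\zeta_n$ with $h$ bounded. No condition is put on the noise levels. The drift arguments below are in the spirit of the tightness criteria of \citet{vHb}.

\paragraph{Proof of Proposition \ref{examples}}
The letter $C$ denotes various constants. Let $p=2d+2$ and $V(x)=(1+\vert x\vert)^p$. The transition density is positive, bounded sets are small and $\limsup_{\vert x\vert\rightarrow\infty}PV(x)/V(x)<1$. Hence {\bf S3} holds. The transition density is at most
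$$C\left(1+\vert z-\Psi(x)\vert\right)^{-d-1}\leq C\left(1+\vert\Psi(x)\vert\right)^{d+1}(1+\vert z\vert)^{-d-1},$$
which gives the first part of {\bf S4}. In the second case, let $\varphi$ be the law of $\sigma'\zeta_0$, so that $\log g\leq\vert y\vert^2/(2\sigma'^2)$. In the third case, let $\varphi$ be the law of $\zeta_0$ on $F=\R\setminus\{0\}$. Then
$$g(x,y)=\vert y\vert^{-1}e^{y^2/2}e^{-\psi(x,y)/2},\qquad\psi(x,y)=u+e^{-u},\quad u=x-\log y^2.$$
In both cases {\bf S4} follows.

It remains to check (\ref{T1}). By Lemma \ref{equiv}, we may do so when the observations are stationary, because the law of the particles given the observations is unchanged. By convexity, $\vert\Psi(x)+\sigma\xi\vert^2\leq a\vert x\vert^2+(b+\sigma\vert\xi\vert)^2/(1-a)$. So for $\theta>0$ small, $U(x)=e^{\theta\vert x\vert^2}$ satisfies $PU\leq CU^a$. In particular $\mu_0(U)<\infty$.

In the first case, let $\alpha=(1-a)/4$ and $c=c_{\alpha\theta}$. Then $e^{-c}U^{-\alpha}\leq g\leq e^{c}U^{\alpha}$, and Jensen's inequality yields
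$$\hP_n\left(U^{a+\alpha}\right)\leq e^{2c(Y_n)}\frac{\eta_n^N(U^{a+2\alpha})}{\eta_n^N(U^{-\alpha})}\leq e^{2c(Y_n)}\eta_n^N(U)^{1-\alpha}.$$
Consequently,
$$\E\log\eta_{n+1}^N(U)\leq\E\log\hP_n(PU)\leq\log C+2\E c(Y_0)+(1-\alpha)\E\log\eta_n^N(U).$$
Thus $\E\log\eta_n^N(U)$, and then $\E\log\hP_n(U^{a+\alpha})$, are bounded in $n$ and $N$. As $V\leq CU^{a+\alpha}$, we get (\ref{T1}).

In the second case, set $\psi(x,y)=1+\vert x-y\vert$. In the last two cases, $\psi\geq1$, the function $g(\cdot,y)$ is a decreasing function of $\psi(\cdot,y)$, and $V\leq c(y)\psi(\cdot,y)^p$ for some finite $c(y)$. We claim that
\begin{equation}\label{drift}
\left(\E^x\psi(X_1,y')^p\right)^{1/p}\leq a\psi(x,y)+\Lambda(y,y')\psi(x,y)^a,
\end{equation}
with $\Lambda\geq1$ and $\E\log\Lambda(Y_0,Y_1)<\infty$. In the second case, this is clear with $\Lambda=C(1+\vert y\vert+\vert y'\vert)$. In the third case, $X_1-\log y'^2=au+w+\sigma\xi_1$ with $w=a\log y^2-\log y'^2$. The left-hand side of (\ref{drift}) is at most $a\max(u,0)+Ce^{\vert w\vert}(1+e^{-au})$. Since $\vert u\vert\leq\psi$ and $e^{-u}\leq2\psi$, we can take $\Lambda=Ce^{\vert w\vert}$.

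Write $\psi_n=\psi(\cdot,Y_n)^p$. We distinguish whether or not $\Lambda\psi^{a-1}\leq(1-a)/2$ in (\ref{drift}), and we get
$$P\psi_n\leq a_1\psi_{n-1}+\Lambda_n,\qquad a_1=\left(\frac{1+a}2\right)^p,\quad\Lambda_n=C\Lambda(Y_{n-1},Y_n)^{p/(1-a)}.$$
Chebyshev's association inequality gives $\hP_n(\psi_n)\leq\eta_n^N(\psi_n)$. By induction,
$$\E\left[\hP_n(\psi_n)\big\vert Y\right]\leq a_1^n\mu_0(\psi_0)+\sum_{j=0}^{n-1}a_1^j\Lambda_{n-j}.$$
The right-hand side does not depend on $N$. It is bounded in probability, because $(\Lambda_n)$ is stationary with a logarithmic moment. Since $\hP_n(V)\leq c(Y_n)\hP_n(\psi_n)$, (\ref{T1}) follows. $\square$

\subsection{A house of cards on which the particles get lost}
We now show that (\ref{T0}) does not follow from the other assumptions. The signal is a variant of the auxiliary chain used by \citet{BFG} and \citet{Tr}. It has ladder states $x\in\N=\{0,1,\ldots\}$ and exit states $x^*$, $x\in\N$, with
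$$P(x,x+1)=\frac{63}{64},\qquad P(x,x^*)=\frac1{64},\qquad P(x^*,0)=1.$$
We observe $Y_n=h(X_n)+\zeta_n$, where $h(x)=0$ and $h(x^*)=4(x+1)$, and we take $\mu_0=\pi$.

\begin{prop}\label{lost}
This signal is uniformly ergodic and {\bf S1-S4} hold. However,
$$\liminf_{N\rightarrow\infty}\inf_{n\geq2^N}\E\left\vert\hP_n(\{0\})-\Pi_n(\{0\})\right\vert\geq\pi(\{0\})>0.$$
\end{prop}

\paragraph{Note.} The exact filter forgets exponentially fast, by Corollary \ref{as}. Yet the particle filter is not even consistent on average over time.

\paragraph{Proof of Proposition \ref{lost}}
We have $P^3(\cdot,\{0\})\geq63/64^2$, so the whole space is small. Assumption {\bf S3} and the first part of {\bf S4} hold with $V(x)=(1+x)^4$, $V(x^*)=1$ and $\lambda(\{x\})=\lambda(\{x^*\})$ proportional to $(1+x)^{-2}$. With $\varphi$ the law of $\zeta_0$, we have $g=e^{hy-h^2/2}\leq e^{y^2/2}$, and $\E Y_0^2<\infty$. Note that $g=1$ on the ladder, while
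$$g(x^*,y)\leq\epsilon_j:=e^{-4(j+1)^2}\quad\mbox{if } x\geq j\mbox{ and }y\leq j+1.$$
We have $\sum_{j\geq0}\epsilon_j\leq1/50$.

Call $t$ favorable if $Y_{t+j}\leq j$ for all $j\geq1$. By the Borel--Cantelli lemma, these inequalities hold for all large $j$. Finitely many observations have a positive density given the others. Hence $t$ is favorable with positive probability. By the ergodic theorem, there is a $c>0$ such that, with probability tending to $1$ uniformly in $n\geq2^N$, the interval $(n-2^N,n-N)$ contains at least $c2^N/N$ favorable dates that are more than $N$ apart. We fix such observations and such dates.

We realize each step of (\ref{algo}) by drawing $N$ parents from $\hP_t$ and moving them with $P$. Let $\mathcal{R}_{t,j}$ be the event that all the parents drawn at time $t+j$ are ladder states of level at least $j$. Whatever happened before time $t\geq1$, $\mathcal{R}_{t,0}$ has probability at least $(63/64)^N$.

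Suppose that $t$ is favorable and that $\mathcal{R}_{t,j}$ holds. At least half of the next particles are on the ladder, except with probability at most $2^N64^{-N/2}=4^{-N}$. The ladder then has weight at least $(1+\epsilon_j)^{-1}$. So $\mathcal{R}_{t,j+1}$ has conditional probability at least
\begin{equation}\label{run}
\left(1-4^{-N}\right)e^{-N\epsilon_j}.
\end{equation}
For $N$ large, $\cap_{j\leq N}\mathcal{R}_{t,j}$ therefore has conditional probability at least $(2/3)^N$ at each selected date. With probability tending to $1$, it occurs at one of them. After the first success, (\ref{run}) shows that the events $\mathcal{R}_{t,j}$ go on up to time $n-1$, except with probability at most $2^N4^{-N}+N\sum_{j\geq N}\epsilon_j\rightarrow0$. No particle is then at $0$ at time $n$. Hence $\E\,\hP_n(\{0\})\rightarrow0$ uniformly in $n\geq2^N$, whereas $\E\,\Pi_n(\{0\})=\pi(\{0\})$. $\square$

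\section{Perspectives in statistics}\label{6}
We mention three questions that are not settled here.
\begin{enumerate}
\item \citet{DMOvH} proved consistency of the maximum likelihood estimator in general hidden Markov models. Theorem \ref{forget} provides, at the true parameter, the forgetting on which proofs of asymptotic normality usually rely. A control in a neighborhood of that parameter remains to be found.
\item We use correct specification of $P$ and $g$ whenever we integrate over the observations. The asymptotic variance bounds of \citet{DMO} do not need it. It would be useful to know when (\ref{rate}) survives misspecification.
\item By (\ref{rate}), intervals of width of order $N^{-1/2}$ around $\hP_n(f)$ reach any prescribed coverage at each date. Our constants are not explicit, so in practice this width has to be estimated from the particles.
\end{enumerate}

\section{Appendix}
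\subsection{Auxiliary lemmas}
For $y\in F^j$, let $K_y(x,\Gamma)=\E^x\left[\1_{\Gamma}(X_j)\prod_{i=1}^jg(X_i,y_i)\right]$. The lower bound in the next proof adapts the usual construction of small sets.

\begin{lem}\label{blocks}
Assume {\bf S1-S2} and let $\epsilon>0$. There exist $\ell\geq1$, $\delta\in(0,1)$ and a measurable set $G\subset E^2\times F^{\ell}$ with the following two properties.
\begin{enumerate}
\item $\P^{\pi}\left((X_0,X_{\ell},Y_{1:\ell})\notin G\right)\leq\epsilon$.
\item For each $y\in F^{\ell}$, the kernel $K_y$ satisfies (\ref{swap}) with the section $G_y$ of $G$.
\end{enumerate}
\end{lem}

\paragraph{Proof of Lemma \ref{blocks}}
On standard Borel spaces, Lebesgue decompositions and disintegrations of kernels can be chosen jointly measurable. See \citet{Ka}, Chapter 1. So for each $j$, there are a measurable set $S^j\subset E^2$, whose sections $S^j_x$ are $\pi$-null, and a finite measurable function $p_j$ such that $P^j(x,dz)=p_j(x,z)\pi(dz)$ outside $S^j_x$. Both $P^j(x,S^j_x)$ and $\pi\left(p_j(x,\cdot)=0\right)$ are at most $d_{TV}(P^j(x,\cdot),\pi)$.

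For $y\in F^j$, let $\omega(x,z,y)\in(0,\infty]$ be the integral of $\prod_ig(X_i,y_i)$ under the law of the signal given $X_0=x$ and $X_j=z$. Then $K_y(x,dz)=\omega(x,z,y)P^j(x,dz)$. Outside $S^j_x$, this measure has density $k_y=\omega p_j$ with respect to $\pi$. By {\bf S1}, $k_y>0$ exactly where $p_j>0$.

Choose $L$ with $7\beta(L)<\epsilon$ and put $\ell=2L$. For $c\in(0,1)$ and $y=(y',y'')\in F^L\times F^L$, define
$$C_y=\left\{x:\pi\left(k_{y'}(x,\cdot)>c\right)>2/3\right\},\qquad C'_y=\left\{z:\pi\left(k_{y''}(\cdot,z)>c\right)>2/3\right\},$$
$$G=\left\{(x,z,y):x\in C_y,\ z\in C'_y,\ (x,z)\notin S^{\ell},\ k_y(x,z)\leq1/c\right\}.$$
As $c\downarrow0$, $C_y$ increases to $\{x:\pi(p_L(x,\cdot)>0)>2/3\}$. By Markov's inequality, the complement of this set has $\pi$-measure at most $3\beta(L)$. The same argument applies to $C'_y$. Moreover, $\omega(X_0,X_{\ell},Y_{1:\ell})$ is a.s. finite, because $\omega(x,z,\cdot)$ is the conditional density of $Y_{1:\ell}$. So the probability in the first point has a limit at most $6\beta(L)+\beta(\ell)<\epsilon$. We fix $c$ small enough for this point to hold.

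We have $K_y=K_{y'}K_{y''}$, and two sets of measure larger than $2/3$ overlap on a set of measure larger than $1/3$. Hence, for $x'\in C_y$,
$$K_y(x',dz)\geq\frac{c^2}3\1_{C'_y}(z)\pi(dz).$$
On the other hand, $\1_{G_y}(x,z)K_y(x,dz)\leq c^{-1}\1_{C'_y}(z)\pi(dz)$. For $x,x'\in C_y$, we deduce
$$\frac{c^3}3\1_{G_y}(x,z)K_y(x,dz)\leq K_y(x',dz).$$
We multiply this by the same inequality with $x$ and $x'$ exchanged, and get (\ref{swap}) with $\delta=c^6/9$. If $x$ or $x'$ is outside $C_y$, the left-hand side of (\ref{swap}) is zero. $\square$

\medskip
Given $\ell$ and $G$ as above and an integer $\tau>\ell$, let $I_i$ be the indicator of the event $\left\{(X_{i\tau-\ell},X_{i\tau},Y_{i\tau-\ell+1:i\tau})\notin G\right\}$. We set $u_k=\P^{\pi}\left(I_1+\cdots+I_k>k/3\right)$.

\begin{lem}\label{deviation}
Under {\bf S1-S2}, one can choose $\epsilon$ in Lemma \ref{blocks}, and then $\tau$, such that $u_k\rightarrow0$. One can obtain $u_k=O(k^{-a})$ if $\beta(n)=O(n^{-a})$, and $u_k=O(2^{-k})$ under {\bf S3}.
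\end{lem}

\paragraph{Proof of Lemma \ref{deviation}}
\begin{enumerate}
\item Take $\epsilon=1/12$ and $\tau=\ell+1$. Under $\P^{\pi}$, the sequence $(I_i)$ is stationary. By the Markov property, the covariance of an event of $\sigma(I_j:j\leq i)$ and an event of $\sigma(I_j:j\geq i+m)$ is at most $\beta(m)$ in absolute value. Chebyshev's inequality gives
$$v_m:=\P^{\pi}\left(I_1+\cdots+I_m>m/6\right)\leq\frac{144}m\Big(1+2\sum_{i=1}^m\beta(i)\Big).$$
Hence $u_k\leq v_k\rightarrow0$.

\item If $\beta(n)=O(n^{-a})$, then $v_m=O(m^{-a'})$ with $a'=\min(a,1)/2$. Fix an integer $J\geq a/a'$, and let $M=24J$, $k\geq12M$ and $m=\lfloor k/M\rfloor$. We cut $\{1,\ldots,k\}$ into $M$ consecutive groups of size $m$ and a remainder of size less than $M$. A group is called heavy if its sum exceeds $m/6$.

With fewer than $2J$ heavy groups, the total is at most $2Jm+k/6+M\leq k/3$. Otherwise, there are $J$ heavy groups of which no two are adjacent. Therefore
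$$u_k\leq2^M\left(v_m^J+J\beta(m)\right)=O(k^{-a}).$$

\item Under {\bf S3}, put $\Lambda=2\sqrt{\pi(V)}$, $t=(2\Lambda)^3$ and $\epsilon=t^{-2}$. Choose $\tau>\ell$ such that $C\rho^{\tau-\ell}\leq t^{-2}$. Then $\P^x(I_1=1)\leq t^{-2}(1+V(x))$, and
$$\E^xt^{2I_1}\leq\min\left(t^2,3V(x)\right),\qquad P^{\tau}V(x)\leq\pi(V)+t^{-2}V(x).$$
The product of these two bounds is at most $3\pi(V)V(x)+V(x)\leq\Lambda^2V(x)$. By the Cauchy--Schwarz inequality,
$$\E^x\left[t^{I_1}\sqrt{V(X_{\tau})}\right]\leq\Lambda\sqrt{V(x)}.$$
Iterating, $\E^{\pi}t^{I_1+\cdots+I_k}\leq\Lambda^k\pi(V)$. Hence $u_k\leq\pi(V)\Lambda^kt^{-k/3}=\pi(V)2^{-k}$. $\square$
\end{enumerate}

The first point of the next lemma is due to \citet{vHa}.

\begin{lem}\label{equiv}
Assume {\bf S1} and {\bf S3}.
\begin{enumerate}
\item The laws of $Y=(Y_n)_{n\geq0}$ under $\P^{\mu}$ and $\P^{\nu}$ are equivalent for all $\mu,\nu$.
\item Assume also {\bf S4}. For all $K$ and $\epsilon>0$, there is a $\delta>0$ such that, for $\mu,\nu\in\M_K$ and $\Gamma\in\sigma(Y)$, $\P^{\mu}(\Gamma)\leq\delta$ implies $\P^{\nu}(\Gamma)\leq\epsilon$.
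\end{enumerate}
\end{lem}

\paragraph{Proof of Lemma \ref{equiv}}
\begin{enumerate}
\item Suppose that $\P^{\mu}(Y\in\Gamma)=0$. Let $\Gamma_n$ be the set of the $y_{n:\infty}$ at which the section of $\Gamma$ has positive $\varphi^{\otimes n}$-measure. Given $X$ and $Y_{n:\infty}$, the law of $Y_{0:n-1}$ is equivalent to $\varphi^{\otimes n}$. So $\P^{\mu}(Y_{n:\infty}\in\Gamma_n)=0$ and
$$\P^{\nu}(Y\in\Gamma)\leq\P^{\nu}(Y_{n:\infty}\in\Gamma_n)\leq d_{TV}(\mu P^n,\nu P^n).$$
This tends to $0$ by {\bf S3} and dominated convergence.

\item If not, there are $\mu_j,\nu_j\in\M_K$ and $\Gamma_j$ with $\P^{\mu_j}(\Gamma_j)\rightarrow0$ and $\P^{\nu_j}(\Gamma_j)>\epsilon$. Every element of $\M_K$ is dominated by $K'\lambda$, with $K'=C\sqrt K$. So $\P^{\lambda}(\Gamma_j)>\epsilon/K'$ for all $j$. By the first point, $v(x):=\inf_j\P^x(\Gamma_j)$ is positive for every $x$. Choose $c>0$ with $\lambda(v<c)\leq1/(2K')$. Then $\P^{\mu_j}(\Gamma_j)\geq\mu_j(v)\geq c/2$, a contradiction. $\square$
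\end{enumerate}

\begin{lem}\label{sums}
Assume {\bf S1}, {\bf S3} and {\bf S4}. For all positive $K,\kappa,\epsilon$, there is an $M$ such that for $n\geq0$ and $\mu,\eta\in\M_K$,
$$\P^{\eta}\left(A_n^{\mu}\leq Me^{\kappa n},\ B_n^{\mu}\leq M,\ D_n^{\mu,\eta}\leq M\rb^n\right)\geq1-\epsilon.$$
\end{lem}

\paragraph{Proof of Lemma \ref{sums}}
We may assume that $\pi\in\M_K$. We write $C_K$ for constants that do not depend on $n,k,\mu,\eta$. By Lemma \ref{equiv}, it suffices to cover the exceptional event by a fixed number of events, each of which is unlikely under one of $\P^{\mu}$, $\P^{\eta}$ and $\P^{\pi}$.

We split $\{D_n^{\mu,\eta}>M\rb^n\}$ according to which of $L_n^{\mu}$ and $L_n^{\eta}$ is smaller. By (\ref{f1}), one part has probability at most $C_K/M$ under $\P^{\mu}$, and the other has probability at most $C_K/M$ under $\P^{\eta}$.

We turn to the two sums. We have $h_n=1$ and $h_k=P(g_{k+1}h_{k+1})$ for $k<n$. Since $C\sqrt V\geq1$, {\bf S4} gives for all $k\leq n$
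$$H_k\leq C\sqrt V\,\gb(Y_k)R_k,\qquad R_k=\frac{L^{\mu}_{k-1}(Y_{0:k-1})\,L^{\lambda}_{n-k-1}(Y_{k+1:n})}{L_n^{\mu}(Y_{0:n})}.$$
The numerator of $R_k$ is a probability density with respect to $\varphi^{\otimes(n+1)}$. Hence $\E^{\mu}R_k\leq1$. Set
$$a_k=\left(\frac{\eta_k(H_k^2)}{\gb(Y_k)}\right)^{1/2},\qquad b_k=\left(\frac{\eta_k(H_k^2d_k^2)}{\gb(Y_k)}\right)^{1/2},$$
where $\eta_k$ is the predictor started from $\mu$. Since $H_k\eta_k$ is the law of $X_k$ given $Y_{0:n}$,
$$b_k^2\leq CR_k\,\E^{\mu}\left[\sqrt{V(X_k)}\,d_k(X_k)^2\,\big\vert\,Y_{0:n}\right].$$
We use the Cauchy--Schwarz inequality twice, then $d_k\leq1$ and (\ref{f2}):
$$\E^{\mu}b_k\leq\sqrt C\left(\E^{\mu}V(X_k)\right)^{1/4}\left(\E^{\mu}d_k(X_k)\right)^{1/4}\leq C_K\rb^{(n-k)/4}.$$
In the same way, $\E^{\mu}a_k\leq C_K$.

Choose $\kappa'\in(0,\kappa)$ with $e^{\kappa'}\rb^{1/4}<1$, and let $\Theta_n=\max_{k\leq n}e^{-\kappa'(n-k)}\gb(Y_k)^{1/2}$. Then
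$$e^{-\kappa n}A_n^{\mu}\leq\Theta_n\cdot e^{-(\kappa-\kappa')n}\sum_{k=0}^na_k,\qquad B_n^{\mu}\leq\Theta_n\cdot\sum_{k=0}^ne^{\kappa'(n-k)}b_k.$$
In both bounds, the factor that multiplies $\Theta_n$ has expectation at most $C_K$ under $\P^{\mu}$. Finally, by stationarity,
$$\sup_n\P^{\pi}(\Theta_n>M)\leq\sum_{j\geq0}\P^{\pi}\left(\log\gb(Y_0)>2\log M+2\kappa'j\right).$$
This tends to $0$ as $M\rightarrow\infty$, because $\E^{\pi}\log\gb(Y_0)<\infty$. $\square$

\end{document}
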